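\documentclass[envcountsect]{llncs}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\spnewtheorem{fact}{Fact}[section]{\bfseries}{\itshape}
\spnewtheorem{observation}{Observation}[section]{\bfseries}{\itshape}

\begin{document}
\title{A certifying algorithm for $k$-colorability of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a certifying algorithm for $k$-colorability of $P_5$-free
graphs for every fixed $k$. A finite list of obstructions exists for
$k=3$, but not for $k\ge4$. We show that obstructions of bounded
treewidth always suffice: a $P_5$-free graph is $k$-colorable unless
it contains a homomorphic image of a non-$k$-colorable graph of
treewidth at most $(k+1)^3$. For every $k\ge7$ we determine all graphs
$H$ for which $H$-free graphs have such a characterization. They are
the induced subgraphs of $P_5+sP_1$ and of $sP_2$, where $s$ is
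arbitrary. For every other $H$, linear treewidth is needed, even when
the coloring problem is solvable in polynomial time.
\end{abstract}

\section{Introduction}

A {\it certifying} algorithm supports its answer with a witness that a
much simpler program can check \cite{KMMS}. For $k$-colorability, a
coloring witnesses a positive answer, and the difficulty lies with
negative answers. An odd cycle serves when $k=2$. For $k\ge3$, short
witnesses are not expected to exist for all graphs, so one turns to
restricted classes. This paper deals with $P_5$-free graphs and an
arbitrary number of colors.

A graph is {\it $H$-free} if no induced subgraph of it is isomorphic
to $H$. The path on $t$ vertices is denoted by $P_t$. Ho\`ang,
Kami\'nski, Lozin, Sawada and Shu \cite{HKLSS} proved that
$k$-colorability of $P_5$-free graphs can be decided in polynomial
time for each $k$. Bruce, Ho\`ang and Sawada \cite{BHS} asked for
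certificates of non-$k$-colorability in this class and found them for
$k=3$: every non-3-colorable $P_5$-free graph has one of six fixed
graphs as a subgraph. Maffray and Morel \cite{MM} then gave a
linear-time certifying algorithm. Chudnovsky, Goedgebeur, Schaudt and
Zhong \cite{CGSZ} found a finite list for 3-coloring $P_6$-free graphs
and showed that there is none for $P_7$-free graphs.

For $k\ge4$, no finite list exists even for $P_5$-free graphs
\cite{HMRSV}. Certifying algorithms have therefore been sought for
subclasses that do have finite lists; see \cite{BC,CH,Joo}.
Rz\k{a}\.zewski \cite{Rza} recently completed the proof that, for
$k\ge4$, the $H$-free graphs have a finite list exactly when $H$ is an
induced subgraph of some $P_4+sP_1$. We know of no earlier obstruction
theorem covering all $P_5$-free graphs for any $k\ge4$.

We keep the form of the theorem of \cite{BHS}, but bound the treewidth
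of the obstructions instead of their size. A {\it homomorphic image} of
a graph $T$ is obtained by repeatedly identifying non-adjacent vertices.
If $T$ is not $k$-colorable, then neither is any such image.

\begin{theorem}\label{thm:main}
For every $k\ge3$, a $P_5$-free graph is $k$-colorable if and only if
none of its subgraphs is a homomorphic image of a non-$k$-colorable
graph of treewidth at most $(k+1)^3$. A certifying algorithm decides
which case holds in time $n^{O(k^3)}$, where $n$ is the number of
vertices.
\end{theorem}

We next ask which graphs can take the place of $P_5$. For a
non-$k$-colorable graph $G$, let $\tau_k(G)$ be the least treewidth of
a non-$k$-colorable graph that has a homomorphism to $G$. Taking $G$
itself shows that $\tau_k(G)<|V(G)|$. Call a class {\it $k$-hard} if,
for some $c>0$, it contains arbitrarily large non-$k$-colorable graphs
$G$ with $\tau_k(G)\ge c|V(G)|$.

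\begin{theorem}\label{thm:dich}
Let $H$ be a graph and let $k\ge7$, or let $H$ be connected and let
$k\ge5$. If $H$ is an induced subgraph of $P_5+sP_1$ or of $sP_2$ for
some $s$, then $\tau_k$ is bounded on the non-$k$-colorable $H$-free
graphs. Otherwise the class of $H$-free graphs is $k$-hard.
\end{theorem}

No complexity assumption is involved. The dividing line is also
different from the one for polynomial time, since $k$-colorability is
polynomial both for $(P_5+sP_1)$-free graphs \cite{CGKP} and for
$sP_3$-free graphs \cite{CHS}. In particular, for $k\ge7$ the
$(P_3+P_2)$-free graphs can be $k$-colored in polynomial time, yet
form a $k$-hard class.

For three colors we obtain a weaker dichotomy, valid for every $H$.

\begin{theorem}\label{thm:three}
If $H$ is a disjoint union of paths, then $\tau_3(G)=O(\log^2 n)$ for
all non-3-colorable $H$-free graphs $G$ on $n$ vertices. Otherwise the
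class of $H$-free graphs is 3-hard.
\end{theorem}

Table~\ref{table} collects what is now known for $P_t$-free graphs.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k\backslash t$ & $\le4$ & 5 & 6 & $\ge7$\\
\hline
3 & finite list & finite list & finite list & $O(\log^2 n)$\\
4 & finite list & $O(1)$ & ? & $\Theta(n)$\\
$\ge5$ & finite list & $O(1)$ & $\Theta(n)$ & $\Theta(n)$\\
\hline
\end{tabular}
\end{center}
\caption{Obstructions to $k$-colorability of $P_t$-free graphs. The
finite lists were known. The other entries bound the largest value of
$\tau_k$ and are proved here.}\label{table}
\end{table}

Several ideas come from earlier work. The link between treewidth and
local consistency is due to \cite{DKV,FV,HNZ}. Separating a
neighborhood from the rest of the graph and then inducting on the
number of colors is the scheme of \cite{HKLSS}. We combine it with the
path argument of Gy\'arf\'as \cite{Gya}, and replace its branching by
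an extremal choice that involves only a bounded number of colored
vertices. The bound in Theorem~\ref{thm:three} adapts the algorithm of
Pilipczuk, Pilipczuk and Rz\k{a}\.zewski \cite{PPR}. Our lower bounds
use the width method of Ben-Sasson and Wigderson \cite{BW}, which
Atserias and Dalmau \cite{AD} applied to coloring sparse graphs. The
construction for $P_3+P_2$ was suggested by the role of matchings in
coloring $sP_3$-free graphs \cite{CHS}.

\section{Definitions and Background}

Graphs are finite and simple, and $k\ge3$ is fixed. We write
$[k]=\{1,\dots,k\}$. The disjoint union of $G$ and $H$ is $G+H$, and
$sH$ consists of $s$ disjoint copies of $H$. For a vertex set $X$, let
$N(X)$ be the set of vertices with a neighbor in $X$, and let
$N[X]=X\cup N(X)$. The {\it claw} is $K_{1,3}$. The graph $K^*_{1,m}$
arises from $K_{1,m}$ by subdividing every edge once, so
$K^*_{1,2}=P_5$. The Ramsey number $\mathrm{Ram}(a,b)$ is the least
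order that forces a clique of size $a$ or a stable set of size $b$.

A {\it partial coloring} of $G$ is a proper $k$-coloring $f$ of an
induced subgraph. We regard $f$ as a set of pairs $(v,c)$, so $|f|$ is
the number of colored vertices. A {\it $w$-strategy} is a nonempty
family $\mathcal F$ of partial colorings of size at most $w$ such that
\begin{itemize}
\item every subset of a member of $\mathcal F$ is in $\mathcal F$, and
\item if $f\in\mathcal F$ and $|f|<w$, then for every vertex $v$ there
is a color $c$ with $f\cup\{(v,c)\}\in\mathcal F$.
\end{itemize}
For $f\in\mathcal F$ with $|f|<w$, define the list
\[
L_f(v)=\{c : f\cup\{(v,c)\}\in\mathcal F\}.
\]
These lists are nonempty, and they can only shrink when $f$ is
extended within $\mathcal F$. If $(v,c)\in f$, then $L_f(v)=\{c\}$ and
no neighbor of $v$ has $c$ in its list. A set $U$ is
{\it $f$-colorable} if $G[U]$ has a proper coloring from the lists $L_f$.

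The {\it consistency procedure} starts with all partial colorings of
size at most $w$, and strikes out $f$ whenever one of two rules applies.
\begin{itemize}
\item[(1)] Some subset of $f$ has been struck out.
\item[(2)] We have $|f|<w$, and for some uncolored vertex $v$ all
partial colorings of the form $f\cup\{(v,c)\}$ have been struck out.
\end{itemize}
No member of a $w$-strategy is ever struck out. If the empty coloring
survives, then the survivors form a $w$-strategy. The next lemma is
known \cite{DKV,FV}; we include its proof.

\begin{lemma}\label{lem:dual}
A graph $G$ has no $w$-strategy if and only if some non-$k$-colorable
graph of treewidth less than $w$ has a homomorphism to $G$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a $w$-strategy, let $\varphi:T\to G$ be a
homomorphism, and take a rooted tree decomposition of $T$ with bags of
size at most $w$. Working down from the root, choose for each bag $B$
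a member of $\mathcal F$ with domain $\varphi(B)$ that agrees with the
choice for the parent bag $B'$ on $\varphi(B\cap B')$. This is done by
restricting and then extending. Composing these choices with $\varphi$
gives a $k$-coloring of $T$.

Conversely, suppose there is no $w$-strategy. For each struck-out $f$,
with domain $Z$, we build a graph $T_f$ with $Z\subseteq V(T_f)$ and
the following properties. It has a homomorphism to $G$ fixing $Z$. It
has a tree decomposition with bags of size at most $w$, one of which
contains $Z$. It has no $k$-coloring extending $f$.

If $f$ was struck out by rule (1) because of $f'$, add the missing
vertices of $Z$ to $T_{f'}$ as isolated vertices, and add a bag $Z$.
For rule (2), take $G[Z\cup\{v\}]$ and a copy of $T_g$ for each partial
coloring $g=f\cup\{(v,c)\}$. Glue these graphs along $Z\cup\{v\}$, and
join their decompositions through a new bag $Z\cup\{v\}$. The three
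properties hold in both cases. The empty coloring is struck out, and
$T_\emptyset$ is the required graph.
\qed\end{proof}

We use the following consequence of the argument of Gy\'arf\'as.

\begin{theorem}[\cite{Gya}; see \cite{BLM,PPR}]\label{thm:gyarfas}
Every connected $P_t$-free graph $K$ has a set $D$ of at most $t$
vertices such that each component of $K-N[D]$ has at most $|V(K)|/2$
vertices.
\end{theorem}

We also need some standard properties of random regular graphs.

\begin{fact}\label{fact:random}
For all $\Delta\ge3$ and $\gamma$ there is $\varepsilon>0$ such that,
for all large even $n$, some $\Delta$-regular graph on $n$ vertices
has girth greater than $\gamma$ and has at most $\frac{21}{20}|Z|$
edges inside every set $Z$ of at most $\varepsilon n$ vertices. If
$\Delta$ is large enough in terms of $k$, the graph can be chosen
non-$k$-colorable.
\end{fact}

Indeed, a random $\Delta$-regular graph has the required girth with
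probability tending to a positive constant \cite{Bol80}. With
probability tending to one, it satisfies the edge bound
\cite[Sect.~4.6]{HLW} and has no stable set larger than
$(2\ln\Delta/\Delta)n$ \cite{Bol81}.

Call a graph {\it $M$-sparse} if its girth exceeds $12$ and every set
$Z$ of at most $M$ vertices spans at most $\frac{11}{10}|Z|$ edges.

\begin{observation}\label{obs:cubic}
For some $\varepsilon>0$ and all large even $n$, there is an
$\varepsilon n$-sparse cubic bipartite graph on $2n$ vertices.
\end{observation}

\begin{proof}
Take the bipartite double cover of a graph from Fact~\ref{fact:random}
with $\Delta=3$ and $\gamma=12$. The girth does not decrease. Let $Z$
be a set of at most $\varepsilon n$ vertices of the cover, with
projection $Z'$. Apply the edge bound to each component of the graph
induced by $Z'$. Deleting at most $|Z'|/20$ edges in total leaves at
most one cycle per component, and the double cover of what remains
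also has at most one cycle per component. So $Z$ spans at most
$|Z|+2|Z'|/20\le\frac{11}{10}|Z|$ edges.
\qed\end{proof}

\section{Intermediate Results}

The first three lemmas turn strategies into colorings. The remaining
four construct non-colorable graphs that have strategies.

Fix $m\ge2$ and put $r_p=\mathrm{Ram}(p+1,m)-1$. Then $r_p\ge p$, with
equality for $m=2$.

\begin{lemma}[The separation lemma]\label{lem:sep}
Let $G$ be $K^*_{1,m}$-free with a $w$-strategy $\mathcal F$. Let
$p\ge1$ and $f\in\mathcal F$ satisfy $|f|+pr_p<w$. Let $C$ be a vertex
set on which all lists $L_f$ lie in a set $P$ of $p$ colors. For a
vertex $d\notin C$, put $A=C\cap N(d)$ and $B=C\setminus A$. Then $f$
has an extension $g\in\mathcal F$ with $|g|\le|f|+pr_p$ such that
$L_g(a)\cap L_g(b)=\emptyset$ for every edge $ab$ with $a\in A$ and
$b\in B$.
\end{lemma}

\begin{proof}
The set $C$ contains no clique of size $p+1$. Otherwise, since
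$|f|+p+1\le w$, we could extend $f$ to this clique within
$\mathcal F$, using only colors of $P$.

We treat the colors $c\in P$ one at a time. For each, we color at most
$r_p$ more vertices so that $c$ is no longer in the lists of both ends
of any edge between $A$ and $B$. Later extensions preserve this, as
lists only shrink.

Let $f'$ be the current coloring. Call $X\subseteq A$ {\it admissible}
if $|X|\le r_p$ and $f'\cup(X\times\{c\})\in\mathcal F$. The empty set
is admissible. Choose an admissible $X$ with $|N(X)\cap B|$ maximum,
and put $g=f'\cup(X\times\{c\})$.

Suppose $ab$ is an edge with $a\in A$, $b\in B$ and
$c\in L_g(a)\cap L_g(b)$. Put $X'=X\cup\{a\}$. Since $c\in L_g(a)$, we
have $f'\cup(X'\times\{c\})\in\mathcal F$, and in particular $X'$ is
stable. Since $c\in L_g(b)$, we have $b\notin N(X)$. Thus $X'$ has more
neighbors in $B$ than $X$ has, and so $|X'|=r_p+1$.

For each $x\in X'$, the set $X'\setminus\{x\}$ is admissible and hence
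has fewer neighbors in $B$ than $X'$. So some $b_x\in B$ has $x$ as its
only neighbor in $X'$. There are $\mathrm{Ram}(p+1,m)$ vertices $b_x$,
and they contain no clique of size $p+1$. Therefore $m$ of them are
pairwise non-adjacent. Together with their neighbors in $X'$ and the
vertex $d$, they induce $K^*_{1,m}$, a contradiction.
\qed\end{proof}

For $t\ge4$ define
\[
W(p)=\sum_{i=1}^{p}\bigl(1+(t-3)\,i\,r_i\bigr).
\]

\begin{lemma}\label{lem:color}
Let $G$ be $P_t$-free and $K^*_{1,m}$-free, with a $w$-strategy
$\mathcal F$. Let $f\in\mathcal F$ satisfy $|f|+W(p)<w$. If all lists
$L_f$ on a set $U$ lie in a set $P$ of $p$ colors, then $U$ is
$f$-colorable.
\end{lemma}

\begin{proof}
We use induction on $p$. If $p=0$, then $U$ is empty. Let $p\ge1$. We
may assume $G[U]$ is connected, and we first prove the following.

\smallskip\noindent
{\bf Claim.} {\it Let $d_1\cdots d_j$ be an induced path in $G[U]$.
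Let $C\subseteq U\setminus\{d_1,\dots,d_j\}$ be a connected set in
which $d_j$ has a neighbor and $d_1,\dots,d_{j-1}$ have none. Let
$g\in\mathcal F$ extend $f$, with $|g|\le|f|+1+(j-1)pr_p$. Suppose
$L_g(d_j)\cap L_g(a)=\emptyset$ for every neighbor $a$ of $d_j$ in
$C$. Then $C$ is $g$-colorable.}

\smallskip
The path extends by one vertex into $C$, so $j\le t-2$. We use
downward induction on $j$. Put $A=C\cap N(d_j)$ and $B=C\setminus A$.
If $B$ is empty, let $g'=g$. Otherwise there is an edge $ab$ with
$a\in A$ and $b\in B$. The path $d_1\cdots d_jab$ is induced, so
$j\le t-3$. In this case let $g'$ be the extension of $g$ given by
Lemma~\ref{lem:sep} for $C$ and $d_j$. In both cases
\[
|g'|\le|f|+1+(t-3)pr_p, \qquad\text{so}\qquad |g'|+W(p-1)<w .
\]

The lists $L_{g'}$ on $A$ avoid $L_g(d_j)$, which is a nonempty subset
of $P$. By the induction on $p$, the set $A$ is $g'$-colorable. For each
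component $C'$ of $G[B]$, choose $d_{j+1}\in A$ with a neighbor in
$C'$. The hypotheses of the Claim hold for $d_1\cdots d_{j+1}$, $C'$
and $g'$, so $C'$ is $g'$-colorable. The ends of every edge between
$A$ and $B$ have disjoint lists. Hence these colorings together form
a proper coloring of $C$, which proves the Claim.

Now pick $d_1\in U$ and $c\in L_f(d_1)$, and put
$g=f\cup\{(d_1,c)\}$. Give $d_1$ the color $c$, and apply the Claim with
$j=1$ to each component of $G[U]-d_1$.
\qed\end{proof}

With three colors we can do without the hypothesis on $K^*_{1,m}$, at
the price of a larger $w$.

\begin{lemma}\label{lem:three}
Let $k=3$. There is $w=O(t^3\log^2n)$ such that every $P_t$-free graph
$G$ on $n\ge2$ vertices with a $w$-strategy is 3-colorable.
\end{lemma}

\begin{proof}
Put $\beta=\lceil 24t(1+9t^2\ln(3n))\rceil$ and
$w=\beta(\lfloor\log_2n\rfloor+1)+2$, and let $\mathcal F$ be a
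$w$-strategy. Call $v$ {\it free} under $g$ if $|L_g(v)|\ge2$. If
$|g|\le w-2$ and $L_g(v)=\{c\}$, then no neighbor $u$ of $v$ has $c$ in
its list, because $g\cup\{(u,c)\}$ could not be extended to $v$. So a
set is $g$-colorable as soon as every component formed by its free
vertices is.

We show that for any vertex set $K$, coloring at most $\beta$ more
vertices leaves only free components of size at most $|K|/2$ in $K$.
Starting from $K=V(G)$ and recursing into these components then
proves the lemma.

Give an induced path $Q$ of free vertices of $K$ the weight
$\prod_{x\in Q}|L_g(x)|$, where $g$ is the current coloring. For
$u,v\in K$, possibly equal, let $\mu(u,v)$ be the total weight of such
paths from $u$ to $v$. This is an integer at most $(3n)^t$, and it never
increases when $g$ is extended.

Suppose a free component $K'$ has more than $|K|/2$ vertices, and take
$D\subseteq K'$ from Theorem~\ref{thm:gyarfas}. For at least
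$|K'|^2/2>|K|^2/8$ ordered pairs $(u,v)$ in $K'$, every path from $u$ to
$v$ in $K'$ meets $N[D]$. For $z\in D$ and $c\in L_g(z)$, say that
$(z,c)$ {\it hits} $Q$ if $Q$ contains $z$, or contains a neighbor of
$z$ with $c$ in its list. Any two lists of size at least two intersect.
So each path in $K'$ that meets $N[D]$ is hit by one of at most $3t$
choices $(z,c)$.

By averaging, one choice $(z,c)$ hits paths of total weight at least
$\mu(u,v)/(3t)$ for at least $|K|^2/(24t)$ of these pairs. Add $(z,c)$
to $g$. Every hit path loses at least a third of its weight. Thus each
of these positive values $\mu(u,v)$ is multiplied by at most
$1-1/(9t)$. This can happen to a given pair at most $1+9t^2\ln(3n)$
times, so the process stops within $\beta$ steps.
\qed\end{proof}

We turn to lower bounds. Let $R$ be a graph with a distinguished
vertex $h$. For sets $Z\subseteq V(R)$ containing $h$, we use
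{\it $Z$-labelings} of one of two kinds.
\begin{itemize}
\item A {\it vertex labeling} is a proper $k$-coloring of $R[Z]$.
\item For {\it edge labelings}, $R$ has maximum degree at most $q$,
where $q\ge3$, and labels from $[q]$ are prescribed on the edges at
$h$. A $Z$-labeling extends these to all edges with an end in $Z$, so
that the edges at each vertex of $Z\setminus\{h\}$ get distinct labels.
\end{itemize}
Labelings restrict to smaller sets containing $h$, and both kinds have
the following properties for $x,y\in Z\setminus\{h\}$.
\begin{itemize}
\item[(E1)] If $x$ has at most one neighbor in $Z$, then every
$(Z\setminus\{x\})$-labeling extends to $Z$.
\item[(E2)] If $x$ and $y$ are adjacent and each has exactly two
neighbors in $Z$, then every $(Z\setminus\{x,y\})$-labeling extends to
$Z$.
\end{itemize}
For vertex labelings, color greedily. For edge labelings, at most one
edge at $x$ is already labeled in (E1). In (E2), one edge at each of
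$x$ and $y$ is labeled, and we first give $xy$ a label different from
both. The remaining edges leave $Z$ and are labeled greedily.

We say that $R$ {\it models} a graph $G$ if the following holds for one
of the two kinds of labelings. Each vertex $v$ of $G$ has a
{\it location} $\ell(v)$, consisting of at most two vertices of $R$.
Each $(\ell(v)\cup\{h\})$-labeling assigns to $v$ a color in $[k]$.
Finally, for every $Z$-labeling, the colors that its restrictions assign
to the vertices with $\ell(v)\subseteq Z$ form a partial coloring of $G$.

\begin{lemma}\label{lem:model}
If an $M$-sparse graph $R$ models $G$ and $12k(2w+1)\le M$, then $G$
has a $w$-strategy.
\end{lemma}

\begin{proof}
Let $f$ be any map from at most $w$ vertices of $G$ to $[k]$. Let
$S(f)$ consist of $h$ and the locations of these vertices, so
$|S(f)|\le2w+1$. A set $Z\supseteq S(f)$ {\it blocks} $f$ if no
$Z$-labeling assigns the colors given by $f$. Every superset of a
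blocking set also blocks $f$.

Let $Z$ be an inclusion-minimal blocking set with $|Z|\le M$, and write
$S=S(f)$. By (E1), all vertices of $Z\setminus S$ have degree at least
two in $R[Z]$. By (E2), those of degree exactly two are pairwise
non-adjacent. Let there be $n_2$ of them, and $n_3$ other vertices in
$Z\setminus S$. The number $e$ of edges of $R[Z]$ satisfies $e\ge2n_2$
and $2e\ge2n_2+3n_3$, so $5e\ge6(n_2+n_3)$. Therefore
\[
\tfrac65(|Z|-|S|)\le e\le\tfrac{11}{10}|Z|,
\qquad\text{which gives}\qquad |Z|\le12|S|\le12(2w+1).
\]

Let $\mathcal F$ consist of the maps $f$ blocked by no set of size at
most $M$. They are partial colorings, since $S(f)$ does not block $f$.
If the empty map had a blocking set of size at most $M$, a minimal one
would have at most $12$ vertices. It would induce a forest in which
every vertex other than $h$ has degree at least two, so it would be
$\{h\}$. But $\{h\}$ has a labeling. Hence $\emptyset\in\mathcal F$.

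Now let $f\in\mathcal F$. If a subset of $f$ is not in $\mathcal F$, it
is blocked by a set $Z$ of size at most $12(2w+1)$. Then $Z\cup S(f)$
blocks $f$ and has size at most $M$, a contradiction. Finally, suppose
$|f|<w$ and none of the $k$ extensions of $f$ to a new vertex $v$ is in
$\mathcal F$. Each is blocked by a set of size at most $12(2w+1)$. The
union of these sets has size at most $M$. It blocks $f$, because each of
its labelings assigns some color to $v$. This is again a contradiction.
\qed\end{proof}

In each construction below, $R$ is $\varepsilon n$-sparse and models a
non-$k$-colorable graph $G$ with $\Theta(n)$ vertices.
Lemmas~\ref{lem:dual} and~\ref{lem:model} then give
$\tau_k(G)=\Omega(|V(G)|)$.

\begin{lemma}\label{lem:cycleclaw}
If $H$ is not a disjoint union of paths, then the class of $H$-free
graphs is $k$-hard for every $k\ge3$.
\end{lemma}

\begin{proof}
Suppose $H$ has a cycle. By Fact~\ref{fact:random}, there is an
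$\varepsilon n$-sparse non-$k$-colorable graph $R$ on $n$ vertices with
girth greater than $|V(H)|$. It is $H$-free, and it models itself by
vertex labelings.

Otherwise $H$ contains an induced claw. Take a $k$-regular graph from
Fact~\ref{fact:random} with $\gamma=12$, and subdivide one edge. The
resulting graph $R$ is $\varepsilon n$-sparse. It has $kn/2+1$ edges,
while its matchings have at most $n/2$ edges. So its line graph $G$ is
claw-free and not $k$-colorable. Use edge labelings with $q=k$ and
distinct labels at $h$. Locating each edge at its two ends and coloring
it by its label shows that $R$ models $G$.
\qed\end{proof}

For the last two lemmas, $R$ is a graph from
Observation~\ref{obs:cubic} with sides $X$ and $Y$, so $|X|=|Y|$. Fix
$h\in Y$. We use edge labelings with $q=3$ in which all edges at $h$
have label $2$, and call an edge {\it chosen} if its label is $1$. In a
$Z$-labeling, each vertex of $Z\setminus\{h\}$ has exactly one chosen
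edge, and $h$ has none.

\begin{lemma}\label{lem:p3p2}
The class of $(P_3+P_2)$-free graphs is $k$-hard for every $k\ge7$.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, $R$ has a proper edge coloring
$\pi:E(R)\to\{1,2,3\}$, which we fix. The graph $G$ has the following
vertices, each with a set $\Lambda$ of colors.
\begin{itemize}
\item For each $c\in[k]$, a vertex $p_c$ with $\Lambda(p_c)=\{c\}$.
\item Each $x\in X$, with $\Lambda(x)=\{1,2,3\}$.
\item For each edge $e$ of $R$, with $\pi(e)=i$, vertices $a_e$ and
$b_e$ with $\Lambda(a_e)=\{i,i+3\}$ and $\Lambda(b_e)=\{i+3,7\}$.
\end{itemize}
We also define certain sets of vertices, called {\it cells}, each with
a color.
\begin{itemize}
\item For each edge $e=xy$ with $x\in X$ and $\pi(e)=i$, there is a cell
$\{x,a_e\}$ of color $i$ and a cell $\{a_e,b_e\}$ of color $i+3$.
\item For each $y\in Y$, there is a cell $\{b_e : y\in e\}$ of color
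$7$. The vertex $p_7$ is added to the cell of $h$.
\end{itemize}
Two vertices of $G$ are adjacent if their sets $\Lambda$ are disjoint
(a {\it disjoint edge}), or if they share a cell (a {\it cell edge}).
Each vertex lies in at most one cell of each color. The sets $\Lambda$
of the two ends of a cell edge meet exactly in the color of the cell.

\smallskip\noindent
{\it $G$ is $(P_3+P_2)$-free.} Form a graph $\Gamma$ on the colors,
joining two colors if they lie in a common set $\Lambda$. Its edges
form the triangle $1,2,3$ and the three paths $i,i+3,7$. This triangle
is its only cycle of length at most four.

It follows that any three pairwise intersecting sets $\Lambda$ have a
common color. If not, one color from each pairwise intersection would
give a triangle of $\Gamma$. Each of the three sets would then contain
two of $1,2,3$, so all three would equal $\{1,2,3\}$.

Every induced path $uvz$ contains a disjoint edge. Otherwise $uv$ and
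$vz$ are cell edges, and $\Lambda(u)$ meets $\Lambda(z)$ because $u$ and
$z$ are non-adjacent. The three sets then have a common color. The two
cells both have this color and contain $v$, so they coincide, and $u$
is adjacent to $z$.

It remains to show that a disjoint edge $uv$ and another edge $zz'$
cannot induce $2P_2$. If they do, then both $\Lambda(u)$ and
$\Lambda(v)$ meet both $\Lambda(z)$ and $\Lambda(z')$. If $zz'$ is a
cell edge of color $c$, the property of three sets puts $c$ in both
$\Lambda(u)$ and $\Lambda(v)$, which is impossible. If $zz'$ is a
disjoint edge, then one color from each of the four intersections
gives a 4-cycle of $\Gamma$, which is also impossible.

\smallskip\noindent
{\it $G$ is not $k$-colorable.} The vertices $p_c$ form a clique, so in
a $k$-coloring we may assume $p_c$ has color $c$. Then every vertex $v$
has a color in $\Lambda(v)$. Send $p_7$, and each of the vertices $x$,
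$a_e$, $b_e$, to the cell that contains it and has its color. Cells are
cliques, so this map is injective. But there are $|X|+2|E(R)|+1$ such
vertices and only $|Y|+2|E(R)|$ cells.

\smallskip\noindent
{\it $R$ models $G$.} Locate $p_c$ at $h$ and give it color $c$. Locate
$x\in X$ at $x$ and give it color $\pi(e)$, where $e$ is its chosen
edge. Locate $a_e$ and $b_e$ at the two ends of $e$. With $i=\pi(e)$,
give $(a_e,b_e)$ the colors $(i+3,7)$ if $e$ is chosen, and $(i,i+3)$
otherwise. Every vertex $v$ gets a color in $\Lambda(v)$, and no cell
has two vertices of its own color. So adjacent vertices get different
colors.
\qed\end{proof}

The next construction is the reduction of Huang \cite{Hua}, applied to
a formula built from $R$.

\begin{lemma}\label{lem:paths}
The class of $P_6$-free graphs is $k$-hard for every $k\ge5$, and the
class of $P_7$-free graphs is $k$-hard for every $k\ge4$.
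\end{lemma}

\begin{proof}
Adding a universal vertex with a fixed new color takes a construction
for $k$ to one for $k+1$. So let $(k,t)$ be $(5,6)$ or $(4,7)$.

We need a graph $J$ with three pairwise non-adjacent {\it marked}
vertices. For $k=4$, take a 7-cycle and mark any three such vertices.
For $k=5$, take a triangle and, for each of its edges, a marked vertex
adjacent to the ends of that edge; then add one vertex adjacent to the
three marked vertices. In both cases $\chi(J)=k-1$, deleting any marked
vertex leaves a $(k-2)$-colorable graph, and the unmarked vertices
contain a clique of size $k-2$. Also $J$ is $P_t$-free. For $k=5$ this
holds because every six of its vertices contain a triangle.

Let $\Phi$ be the following formula, whose variables are the edges of
$R$. Each $x\in X$ has the clause $e\vee e'\vee e''$ on its three edges.
Each $y\in Y\setminus\{h\}$ has a clause $\bar e\vee\bar e'$ for each
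pair of its edges. The vertex $h$ has a clause $\bar e$ for each of its
edges. Repeat literals so that each clause has three occurrences. A
satisfying assignment would have at least $|X|$ and at most $|Y|-1$
true variables, so $\Phi$ is unsatisfiable.

For each variable $e$, the graph $G$ has adjacent vertices $e$ and
$\bar e$ and a third vertex $d_e$. Let $V_0$ be the set of all these
vertices. For each clause, $G$ has a copy of $J$. Its $j$th marked
vertex is joined to the $j$th literal of the clause, and to the vertex
$d_e$ of that literal's variable. Let $V_1$ be the set of unmarked
vertices of all copies of $J$, and add all edges between $V_0$ and $V_1$.

\smallskip\noindent
{\it $G$ is $P_t$-free.} Let $Q$ be an induced path on $t$ vertices. It
meets $V_0$, since $J$ is $P_t$-free. If it also meets $V_1$, then its
vertices in $V_0\cup V_1$ form a subpath with at most three vertices.
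The marked vertices are pairwise non-adjacent, so $Q$ has at most five
vertices, a contradiction. Hence $Q$ lies among $e$, $\bar e$, $d_e$
and their marked neighbors, for a single variable $e$. Six consecutive
vertices of $Q$ then include $d_e$ and three marked vertices. All three
are adjacent to $d_e$, again a contradiction.

\smallskip\noindent
{\it $G$ is not $k$-colorable.} In a $k$-coloring, the clique in $V_1$
leaves only two colors for $V_0$. Both occur on $V_0$, so neither occurs
on $V_1$. Call a literal true if it has the same color as its vertex
$d_e$. Exactly one of $e$ and $\bar e$ is true. Each copy of $J$ needs
$k-1$ colors, so one of its marked vertices has one of the two colors
of $V_0$. The literal of this marked vertex is true. Thus $\Phi$ is
satisfied, a contradiction.

\smallskip\noindent
{\it $R$ models $G$.} Locate $e$, $\bar e$ and $d_e$ at the ends of $e$.
Locate each copy of $J$ at the vertex of $R$ to which its clause
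belongs. Regard the chosen edges as true. A $Z$-labeling then satisfies
all clauses of the vertices in $Z$. Give color $k$ to $d_e$ and to the
true literal of $e$, and color $k-1$ to the false literal. In each copy
of $J$, give color $k-1$ to the marked vertex of the first true
literal, and use a fixed $(k-2)$-coloring on the rest. Adjacent
vertices get different colors.
\qed\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:dich}
and~\ref{thm:three}}

We begin with Theorem~\ref{thm:main}. The ``only if'' part is clear.
Let $G$ be $P_5$-free, and take $t=5$ and $m=2$. Then $r_p=p$, so
\[
W(k)=k+\frac{k(k+1)(2k+1)}{3}\le(k+1)^3 .
\]
Put $w=W(k)+1$. If $G$ has a $w$-strategy, then Lemma~\ref{lem:color}
with $f=\emptyset$, $U=V(G)$ and $P=[k]$ shows that $G$ is
$k$-colorable. If it has none, Lemma~\ref{lem:dual} gives a
non-$k$-colorable graph of treewidth at most $W(k)$ with a homomorphism
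to $G$. This proves the characterization.

The algorithm runs the consistency procedure for this $w$, in time
$n^{O(k^3)}$. If the empty coloring survives, it colors $G$ by following
the proof of Lemma~\ref{lem:color}. Each use of the separation lemma is
a search through sets of at most $k$ vertices, one color at a time.
The recursion has depth $O(k)$ and works on disjoint sets at each depth,
so the time bound is respected.

If the empty coloring is struck out, the algorithm outputs the
struck-out colorings in order, each with the rule that was applied.
This list is the certificate, and it describes the graph $T_\emptyset$
of Lemma~\ref{lem:dual}. Each line is checked against at most $k$ earlier
lines and the adjacencies among at most $w$ vertices. By induction on
the lines, no listed coloring extends to a $k$-coloring of $G$. The
check is valid whether or not $G$ is $P_5$-free. \hfill $\Box$

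\medskip
We next prove Theorem~\ref{thm:dich}. For $s\ge2$, both $P_5+sP_1$ and
$sP_2$ are induced subgraphs of $P_{3s+3}$ and of $K^*_{1,s+2}$. So if
$H$ is an induced subgraph of either, Lemma~\ref{lem:color} applies to
all $H$-free graphs, with $t=3s+3$ and $m=s+2$. As above,
$\tau_k\le W(k)$. This part holds for every $k\ge3$.

Now suppose $H$ is not of this form. By Lemma~\ref{lem:cycleclaw}, we
may assume it is a disjoint union of paths. If $H$ is connected, it
contains $P_6$, and Lemma~\ref{lem:paths} applies for $k\ge5$. In
general, some component of $H$ has at least three vertices, since $H$
is not an induced subgraph of any $sP_2$. Since $H$ is not an induced
subgraph of any $P_5+sP_1$, either this component has at least six
vertices or another component has an edge. In both cases $H$ contains
an induced $P_3+P_2$, and Lemma~\ref{lem:p3p2} applies for $k\ge7$.
\hfill $\Box$

\medskip
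Finally, a disjoint union of paths is an induced subgraph of some
$P_t$. So Theorem~\ref{thm:three} follows from Lemmas~\ref{lem:dual},
\ref{lem:three} and~\ref{lem:cycleclaw}. \hfill $\Box$

\section{Conclusion and Open Problems}

Obstructions of bounded treewidth give a certifying algorithm for
$k$-colorability of $P_5$-free graphs for every $k$. By
Lemma~\ref{lem:color}, the same holds for all graphs that exclude a
path and a graph $K^*_{1,m}$. For $k=3$, this larger class was shown to
be polynomial in \cite{CSZ}.

One would like the dichotomy of Theorem~\ref{thm:dich} to be completed
for every $k\ge3$, and we have not achieved this. The main question is
whether $O(\log^2n)$ can be replaced by a constant in
Theorem~\ref{thm:three}. We do not know this even for $P_7$-free
graphs. Huang and Zhou \cite{HZ} recently proved that 3-colorability of
$P_t$-free graphs is polynomial for every $t$. Their algorithm
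prescribes colors on sets of unbounded size, so it does not directly
bound $\tau_3$. Lemma~\ref{lem:p3p2} shows that polynomial time need not
imply such a bound. Also open are the case $k=4$, $H=P_6$, and various
disconnected graphs $H$ for $k\in\{4,5,6\}$.

We also do not know the best treewidth bound in Theorem~\ref{thm:main}.
It is at least $k$, because graphs of smaller treewidth are
$k$-colorable, and we have shown that it is $O(k^3)$.

\begin{thebibliography}{99}

\bibitem{AD}
A. Atserias, V. Dalmau, Promise constraint satisfaction and width,
Proc. SODA 2022, 1129--1153.

\bibitem{BLM}
G. Bacs\'o, D. Lokshtanov, D. Marx, M. Pilipczuk, Z. Tuza, E. J. van
Leeuwen, Subexponential-time algorithms for maximum independent set in
$P_t$-free and broom-free graphs, Algorithmica 81 (2019) 421--438.

\bibitem{BC}
I. Beaton, B. Cameron, A dichotomy for the number of vertex-critical
$(P_5,H)$-free graphs when $H$ is bipartite, arXiv:2608.20045 (2026).

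\bibitem{BW}
E. Ben-Sasson, A. Wigderson, Short proofs are narrow: resolution made
simple, J. ACM 48 (2001) 149--169.

\bibitem{Bol80}
B. Bollob\'as, A probabilistic proof of an asymptotic formula for the
number of labelled regular graphs, European J. Combin. 1 (1980) 311--316.

\bibitem{Bol81}
B. Bollob\'as, The independence ratio of regular graphs, Proc. Amer.
Math. Soc. 83 (1981) 433--436.

\bibitem{BHS}
D. Bruce, C. T. Ho\`ang, J. Sawada, A certifying algorithm for
3-colorability of $P_5$-free graphs, arXiv:0907.3497 (2009).

\bibitem{CH}
B. Cameron, C. T. Ho\`ang, A refinement on the structure of
vertex-critical ($P_5$, gem)-free graphs, arXiv:2212.04659 (2022).

\bibitem{CGSZ}
M. Chudnovsky, J. Goedgebeur, O. Schaudt, M. Zhong, Obstructions for
three-coloring graphs without induced paths on six vertices, J. Combin.
Theory Ser. B 140 (2020) 45--83.

\bibitem{CHS}
M. Chudnovsky, S. Hajebi, S. Spirkl, List-$k$-coloring $H$-free graphs
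for all $k>4$, Combinatorica 44 (2024) 1063--1068.

\bibitem{CSZ}
M. Chudnovsky, S. Spirkl, M. Zhong, List 3-coloring $P_t$-free graphs
with no induced 1-subdivision of $K_{1,s}$, Discrete Math. 343 (2020)
112086.

\bibitem{CGKP}
J.-F. Couturier, P. A. Golovach, D. Kratsch, D. Paulusma, List coloring
in the absence of a linear forest, Algorithmica 71 (2015) 21--35.

\bibitem{DKV}
V. Dalmau, P. G. Kolaitis, M. Y. Vardi, Constraint satisfaction, bounded
treewidth, and finite-variable logics, Proc. CP 2002, LNCS 2470,
310--326.

\bibitem{FV}
T. Feder, M. Y. Vardi, The computational structure of monotone monadic
SNP and constraint satisfaction: a study through Datalog and group
theory, SIAM J. Comput. 28 (1998) 57--104.

\bibitem{Gya}
A. Gy\'arf\'as, Problems from the world surrounding perfect graphs,
Zastos. Mat. 19 (1987) 413--441.

\bibitem{HNZ}
P. Hell, J. Ne\v{s}et\v{r}il, X. Zhu, Duality and polynomial testing of
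tree homomorphisms, Trans. Amer. Math. Soc. 348 (1996) 1281--1297.

\bibitem{HKLSS}
C. T. Ho\`ang, M. Kami\'nski, V. Lozin, J. Sawada, X. Shu, Deciding
$k$-colorability of $P_5$-free graphs in polynomial time, Algorithmica
57 (2010) 74--81.

\bibitem{HMRSV}
C. T. Ho\`ang, B. Moore, D. Recoskie, J. Sawada, M. Vatshelle,
Constructions of $k$-critical $P_5$-free graphs, Discrete Appl. Math.
182 (2015) 91--98.

\bibitem{HLW}
S. Hoory, N. Linial, A. Wigderson, Expander graphs and their
applications, Bull. Amer. Math. Soc. 43 (2006) 439--561.

\bibitem{Hua}
S. Huang, Improved complexity results on $k$-coloring $P_t$-free graphs,
European J. Combin. 51 (2016) 336--346.

\bibitem{HZ}
S. Huang, Y. Zhou, List 3-coloring graphs with no long induced paths,
arXiv:2612.45155 (2026).

\bibitem{Joo}
J. Jooken, Vertex-critical ($P_5$, chair)-free and ($P_5$, cricket)-free
graphs, arXiv:2605.28537 (2026).

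\bibitem{KMMS}
D. Kratsch, R. M. McConnell, K. Mehlhorn, J. P. Spinrad, Certifying
algorithms for recognizing interval graphs and permutation graphs, SIAM
J. Comput. 36 (2006) 326--353.

\bibitem{MM}
F. Maffray, G. Morel, On 3-colorable $P_5$-free graphs, SIAM J. Discrete
Math. 26 (2012) 1682--1708.

\bibitem{PPR}
M. Pilipczuk, M. Pilipczuk, P. Rz\k{a}\.zewski, Quasi-polynomial-time
algorithm for Independent Set in $P_t$-free graphs via shrinking the
space of induced paths, Proc. SOSA 2021, 204--209.

\bibitem{Rza}
P. Rz\k{a}\.zewski, Parameterized complexity of $k$-Coloring in graphs
with no long induced paths, arXiv:2608.17835 (2026).

\end{thebibliography}
\end{document}
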